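\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[body={17cm,21cm}]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\covol}{covol}
\newcommand{\A}{\mathbb A}
\newcommand{\oo}{\mathfrak o}
\newcommand{\qq}{\mathfrak q}
\newcommand{\dd}{\mathfrak d}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\wX}{\widetilde X}

\begin{document}
\title[Strong approximation for varying definite quadrics]{Strong approximation for families of definite quadrics with varying quadratic part}
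\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Watson \cite{Wat} studied the integer solutions of quadratic equations whose quadratic part is fixed and whose other coefficients are polynomials in an extra variable $t$. After completing the square, these are the case of constant $Q$ of the equation
\begin{equation}\label{eq}
q_t(x_1,\dots,x_n)=p(t),\qquad q_t(x)=x^{\top}Q(t)x .
\end{equation}
Here $n\ge3$, $F$ is a number field, $Q$ is a symmetric matrix over $F[t]$, $p\in F[t]$, and $p\det Q\neq0$. Colliot-Th\'el\`ene and Xu \cite{CTX1} proved strong approximation with Brauer--Manin obstruction for a resolution of (\ref{eq}) when $Q$ is constant and indefinite. Colliot-Th\'el\`ene and Harari \cite{CTH} allowed $Q$ to vary, their main example being $\sum a_i(t)x_i^2=p(t)$, but they need almost all $q_t$ to be isotropic at the omitted place. Xu \cite{Xu} allowed definite forms, but needs $Q$ to be constant. His proof makes $p(t)$ divisible by a power of an auxiliary prime, and this power is determined by the classes in the genus of one fixed lattice translate.

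We treat forms which vary and may be definite. Let $M$ be the largest degree of an entry of $Q$, let $d=\deg p$, and let $r=\min_{t\in\overline F}\rank Q(t)$. We assume that all fibers are geometrically integral quadrics, that is,
\begin{equation}\label{int}
\rank\begin{pmatrix}Q(t)&0\\0&p(t)\end{pmatrix}\ge3\qquad\text{for all }t\in\overline F .
\end{equation}
This is automatic when $Q$ is constant. We show that there is an absolute constant $c_0$ such that, for $d>c_0M$, strong approximation with Brauer--Manin obstruction holds off the archimedean places as soon as $t$ is unbounded at one of them. The last condition is also necessary. The case $M=0$ is the main theorem of \cite{Xu}. When $r\ge5$, the constant $c_0$ can be replaced by
\begin{equation}\label{cr}
c(r)=\frac{2r}{r-4}\ \ (5\le r\le12),\qquad c(r)=\frac{3r}{2r-12}\ \ (12\le r\le24),\qquad c(r)=2\ \ (r\ge24).
\end{equation}
So the condition
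$$\deg p>2\deg Q$$
suffices when $r\ge24$. We prove that it also suffices for $\sum a_i(t)x_i^2=p(t)$ with $n\ge8$ pairwise coprime coefficients. This bound is optimal: there are counterexamples for all $n\ge4$, $M\ge1$ and $d\le2M$. In smaller rank we do not determine the best constant.

The proofs require representation theorems which are uniform in the quadratic form. For ternary forms over $\mathbb Q$ and squarefree integers, a polynomial bound is due to Duke \cite{Du}. We obtain one over totally real fields from toric periods and subconvexity, following the method of Clozel and Ullmo \cite{CU}. In more variables, Browning and Dietmann \cite{BD} showed that a positive form of height $A$ over $\mathbb Z$ represents every integer $\gg(A^{n+\epsilon}\det Q)^{2/(n-3)}$ which has non-singular local representations. For a typical form this is about $A^{4n/(n-3)}$. An explicit bound over totally real fields, exponential in a power of the volume, is given in \cite{KMVY}. Under a hypothesis on the rank modulo primes, we reach $A^{2+\epsilon}$. We bound theta series through symplectic lattices as in \cite{Go}, use Davenport's shrinking argument, and, like Rydin Myerson \cite{RM}, compare two points at which an exponential sum is large. The new step is that any two such points satisfy a linear relation with small coefficients (Proposition \ref{large}).

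We write $\oo$ for the ring of integers of $F$, $\Omega_F$ for its set of places, $\infty_F$ for the archimedean ones, and $\A$ for its adeles. The completions are $F_v$ and $\oo_v$, and $\oo_T$ is the ring of $T$-integers. Absolute values satisfy the product formula, and $\|\cdot\|_v$ is the maximum norm on $F_v^n$. The absolute norm of an ideal, or of the ideal generated by an element, is $\Nm$. The Hilbert symbol is $(\ ,\ )_v$.

\begin{definition}
A smooth $F$-variety $Y$ satisfies \emph{strong approximation with Brauer--Manin obstruction off $\infty_F$} if the finite part of every point of the Brauer--Manin set $Y(\A)^{\Br}$ is a limit of points of $Y(F)$ in the adelic topology.
\end{definition}

Ternary forms are studied in \S2, and forms of higher rank in \S3. In \S4 we prove the main result, Theorem \ref{main}, and give the counterexamples.

\section{Representations by ternary quadratic forms}

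In this section and the next, $Q$ is a non-singular symmetric $n\times n$ matrix over $\oo$. Put $L=\oo^n$, with standard basis $e_1,\dots,e_n$, and
$$\langle x,y\rangle=x^\top Qy,\qquad q(x)=\langle x,x\rangle,\qquad \Ht(Q)=\prod_{v\in\infty_F}\max_{i,j}|Q_{ij}|_v\ge1 .$$
Let $a\in\oo$ be non-zero and let $m$ be an even positive integer. Implied constants may depend on $F,n,m$ and on the exponents $\epsilon$ and $c$ below, but not on $Q$ or $a$.

\begin{definition}
A \emph{local solution of level $m$} is a family $(x_v)_{v\in\Omega_F}$ with $x_v\in F_v^n$ and $q(x_v)=a$, such that $x_v\in L_v$ and $\|Qx_v\|_v\ge|m|_v$ for all finite $v$. It is \emph{realized} if there is $x\in L$ with $q(x)=a$ and $x\equiv x_v \bmod mL_v$ for all finite $v$.
\end{definition}

For the rest of this section, $n=3$ and $(x_v)$ is a local solution of level $m$. Put $\Delta=-a\det Q$. Let $E$ be the quadratic \'etale algebra $F[\sqrt\Delta]$, and let $\eta=\prod_v(\,\cdot\,,\Delta)_v$ be its idele class character. Let $G=SO(q)$, with spinor norm $\theta$.

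By the Hasse--Minkowski theorem there is $x_0\in F^3$ with $q(x_0)=a$. By Witt's theorem, applied over $\oo_v$ for almost all $v$, there is $\sigma\in G(\A)$ with $\sigma_vx_v=x_0$ for all $v$. The stabilizer $G_0$ of $x_0$ is a torus, and its local and adelic spinor norms are exactly the norms from $E$. We call $\eta(\theta(\sigma))$ the \emph{sign} of $(x_v)$ relative to $x_0$. The following description of it is well known (see \cite[\S5]{CTX}).

\begin{lem}\label{tangent}
Let $\ell=0$ be an equation over $F$ of the tangent plane to $q=a$ at $x_0$. There is $b\in F^\times$ such that $(\theta(\sigma_v),\Delta)_v=(b\,\ell(x_v),\Delta)_v$ whenever $\ell(x_v)\ne0$. If $\ell(x_v)\neq0$ for all $v$, the sign is $\prod_v(\ell(x_v),\Delta)_v$.
\end{lem}

\begin{proof}
We may take $\ell(x)=2a-2\langle x_0,x\rangle$, so that $\ell(x_v)=q(x_v-x_0)$. Fix an anisotropic $y\in F^3$ orthogonal to $x_0$. The reflection in $x_v-x_0$ followed by the reflection in $y$ sends $x_v$ to $x_0$. It therefore differs from $\sigma_v$ by an element of $G_0(F_v)$. Take $b=q(y)$, and use Hilbert reciprocity for the last assertion.
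\end{proof}

Let $\OO$ be the even Clifford algebra of $L$. It is an order of reduced discriminant $4\det Q$ in a quaternion algebra $B$. Conjugation identifies $G$ with $PB^\times$, and $\theta$ with the reduced norm (see \cite{Vo}). Choose a maximal order $\OO'\supset\OO$ and put
$$\delta=4m\det Q,\qquad R=\Nm(\delta)\ll\Ht(Q)^3 .$$
Then $4\det Q\cdot\OO'\subset\OO$. For finite $v$, let $K_v\subset G(F_v)$ be the image of the group of units of $\OO'_v$ congruent to $1$ modulo $\delta\OO'_v$. These units and their inverses lie in $1+m\OO_v$, so $K_v$ preserves $L_v$ and acts trivially on $L_v/mL_v$. Let $K$ be the product of the $K_v$ and of the groups $G(F_v)$ for $v\in\infty_F$. The local solution is realized if
\begin{equation}\label{meet}
G_0(\A)\sigma\cap G(F)K\neq\emptyset .
\end{equation}
Indeed, if $h\sigma=\gamma k$, then $x=\gamma^{-1}x_0$ equals $k_vx_v$ for every $v$.

For a function $\phi$ on $G(F)\backslash G(\A)$, let $P(\phi)$ be the average of $\phi(h\sigma)$ over $h\in G_0(F)\backslash G_0(\A)$. We use this only when both quotients are compact, and we give them volume $1$.

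\begin{lem}\label{period}
There are absolute constants $c_1,c_2>0$ with the following property. Let $F$ be totally real and let $q$ be definite at all real places. Let $\phi=\otimes\phi_v$ be a $K$-invariant unit vector in an infinite-dimensional irreducible subrepresentation $\Pi$ of $L^2(G(F)\backslash G(\A))$. Then
$$|P(\phi)|^2\ll R^{c_1}\Nm(\Delta)^{-c_2}.$$
\end{lem}

\begin{proof}
Here $\Delta$ is totally negative and $\Pi_v$ is trivial for $v\in\infty_F$. The Jacquet--Langlands transfer of $\Pi$ is a Hilbert cusp form of parallel weight $2$ whose conductor divides $\delta^3$. It is tempered by \cite{Bl}.

The element $z=e_1e_2e_3-Q_{23}e_1+Q_{13}e_2-Q_{12}e_3$ of the Clifford algebra of $L$ is central, and $z^2=-\det Q$. For finite $v$ put $w_v=x_vz\in\OO_v$. It has trace $0$ and square $\Delta$, and the stabilizer of $x_v$ is $F_v[w_v]^\times/F_v^\times$. Take the $\phi_v$ to be unit vectors, give $\oo_v$ volume $1$, and put
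$$I_v=|\Delta|_v^{1/2}\int_{F_v}\bigl(\Pi_v(s+w_v)\phi_v,\phi_v\bigr)\frac{ds}{|s^2-\Delta|_v}.$$
The form $ds/(s^2-\Delta)$ is an invariant differential on $G_0$ defined over $F$. Hence Waldspurger's formula (\cite{Wa}, \cite[Theorem 1.4]{YZZ}), applied to $\Pi(\sigma)\phi$, reads
\begin{equation}\label{wald}
|P(\phi)|^2=c_F\frac{L(\frac12,\Pi)L(\frac12,\Pi\otimes\eta)}{L(1,\Pi,\mathrm{Ad})L(1,\eta)^2}\prod_{v\mid\delta\Delta}\frac{L(1,\eta_v)^2L(1,\Pi_v,\mathrm{Ad})}{\zeta_v(2)L(\frac12,\Pi_v)L(\frac12,\Pi_v\otimes\eta_v)}\,I_v .
\end{equation}
The $L$-functions are taken without archimedean factors, and $c_F$ depends only on $F$. At the omitted finite places all data are unramified and the factor is $1$.

We claim that for $0<\epsilon<1/4$, uniformly in $v$,
\begin{equation}\label{Iv}
|I_v|\ll|\delta|_v^{-7}|\Delta|_v^{1/2-2\epsilon}.
\end{equation}
For $y\in B_v$ let $\|y\|=\min\{|b|_v:b\in F_v,\ y\in b\OO'_v\}$. If $w_v\in b\OO'_v$, multiplication by $4z\det Q$ gives $4(\det Q)^2x_v\in bL_v$. Since $\|x_v\|_v\ge|m|_v$, we get $\|w_v\|\ge|\delta|_v^2$.

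If $B_v$ is a division algebra, then $v\mid\delta$, and so $|\Delta|_v\ge|\delta|_v\|w_v\|^2\ge|\delta|_v^5$. As $\Delta$ is not a square in $F_v$, we have $|s^2-\Delta|_v\gg\max(|s|_v^2,|\Delta|_v)$. Thus $|I_v|\ll1$, and (\ref{Iv}) follows.

Otherwise $\OO'_v\cong M_2(\oo_v)$, and the $GL_2(\oo_v)$-span of $\phi_v$ has dimension at most $|\delta|_v^{-4}$. The bound of \cite{CHH} for tempered matrix coefficients by the Harish-Chandra function $\Xi$ gives
$$|(\Pi_v(y)\phi_v,\phi_v)|\le|\delta|_v^{-4}\,\Xi(y)\ll|\delta|_v^{-4}\bigl(|\det y|_v/\|y\|^2\bigr)^{1/2-\epsilon}.$$
For $y=s+w_v$ the determinant is $s^2-\Delta$ and the trace is $2s$. Hence $\|y\|\ge|2|_v\max(|s|_v,\|w_v\|)\ge|\delta|_v^3\max(|s|_v,1)$, and
$$|I_v|\ll|\delta|_v^{-7}|\Delta|_v^{1/2}\int_{F_v}|s^2-\Delta|_v^{-1/2-\epsilon}\max(|s|_v,1)^{-1+2\epsilon}\,ds .$$
The range $|s|_v>1$ contributes $O(1)$ to the integral. The range $|s|_v^2\le|\Delta|_v$ contributes $O(|\Delta|_v^{-\epsilon})$, and so does each of the at most $\ord_v\Delta$ remaining values of $|s|_v$. This proves (\ref{Iv}).

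The ratios of local $L$-factors in (\ref{wald}) are bounded because the transfer is tempered. So the product in (\ref{wald}) is $\ll R^8\Nm(\Delta)^{-1/2+3\epsilon}$. We have $L(1,\eta)\gg\Nm(\Delta)^{-\epsilon}$ by Siegel's theorem, $L(1,\Pi,\mathrm{Ad})\gg R^{-1}$ by \cite{HL,BH}, and $L(\frac12,\Pi)\ll R$ by convexity. Michel and Venkatesh \cite[Theorem 1.1]{MV} bound the central value of a $GL_2$ $L$-function of analytic conductor $C$ by $O_F(C^{1/4-c_2})$, with $c_2>0$ absolute. This gives $L(\frac12,\Pi\otimes\eta)\ll(R^3\Nm(\Delta)^2)^{1/4-c_2}$. Now take $\epsilon=c_2/5$.
\end{proof}

\begin{prop}\label{ternary}
There are an absolute constant $c_0$ and a constant $C=C(F,m)$ such that a local solution of level $m$, with sign $1$ relative to some $x_0$, is realized in each of the following cases:

i) $q$ is isotropic at some archimedean place;

ii) $\Nm(a)\ge C\Ht(Q)^{c_0}$.
\end{prop}

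\begin{proof}
i) This case is classical. By class field theory there is $h\in G_0(\A)$ such that $\theta(h\sigma)$ is the class of an element of $F^\times$. This element is positive wherever $q$ is definite, so it is $\theta(\gamma)$ for some $\gamma\in G(F)$ by \cite[101:8]{OM}. Then $\gamma^{-1}h\sigma$ lifts to the spin group. Strong approximation for that group gives (\ref{meet}).

ii) By i) we may assume the hypotheses of Lemma \ref{period}. Eichler's mass formula shows that $\OO'$ has class number $O(R)$. Hence $G(F)\backslash G(\A)/K$ has $O(R^5)$ elements. Their measures are comparable, since finite subgroups of $GL_3(F)$ have bounded order. So the characteristic function $\psi$ of $G(F)K$ has integral $\mu\gg R^{-5}$.

Expand $\psi$ in an orthonormal basis of $K$-invariant factorizable vectors of irreducible subrepresentations. The only characters with non-zero period are $1$ and $\eta\circ\theta$. The first contributes $\mu$ to $P(\psi)$. The second, if it is $K$-invariant, contributes $\mu\,\eta(\theta(\sigma))=\mu$. By Cauchy--Schwarz and Lemma \ref{period},
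$$P(\psi)\ge\mu-O\bigl(\mu^{1/2}(R^{5+c_1}\Nm(a)^{-c_2})^{1/2}\bigr).$$
This is positive if $c_0=3(10+c_1)/c_2$ and $C$ is large. Then (\ref{meet}) holds.
\end{proof}

\section{Representations by definite forms of higher rank}

In this section $F$ is totally real of degree $g$, with different $\dd$. Put $F_\infty=\mathbb R^g$, $|\beta|=\max_v|\beta_v|$ and $e(\beta)=\exp(2\pi i\Tr\beta)$. Fix $c>2$, let $N$ be large, and put
$$A=N^{1/c},\qquad J=N/A^2,\qquad P=\sqrt{N/A}.$$
Until the statement of Theorem \ref{rep}, we assume that $q$ is totally positive definite, that $|Q_{ij}|\ll A$, and that
\begin{equation}\label{minors}
\text{the ideal generated by the $r\times r$ minors of $Q$ contains $m$.}
\end{equation}
For a non-zero ideal $\qq$ let $L(\qq)=\{x\in L:Qx\equiv0\bmod\qq\}$. The theory of elementary divisors gives
\begin{equation}\label{index}
[L:L(\qq)]\gg\Nm(\qq)^r,
\end{equation}
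with implied constant $1$ if $\qq$ is prime to $m$.

Give $F_\infty^n$ the Euclidean norm $\|x\|^2=\Tr q(x)$. Then $L$ has a $\mathbb Z$-basis of vectors of length $O(\sqrt A)$. Its dual lattice is $L^*=\{y:Qy\in(\dd^{-1})^n\}$, whose non-zero vectors therefore have length $\gg A^{-1/2}$. For $u\in L$ and $\alpha\in F_\infty/\dd^{-1}$ put
$$\Theta(\alpha)=\sum_{x\in u+mL}e(\alpha q(x))\exp(-2\pi\|x\|^2/N),\qquad V=\frac{N^{gn/2}}{\covol L}.$$
Then $|\Theta|\ll V$. For $\gamma\in F$ let $\qq_\gamma=\{b\in\oo:b\gamma\in\dd^{-1}\}$, and put
$$\lambda(\beta)=\prod_{v\in\infty_F}(1+N|\beta_v|),\qquad H(\alpha)=\min_{\gamma\in F}\Nm(\qq_\gamma)\lambda(\alpha-\gamma).$$
At most $\Nm(\qq)$ classes $\gamma\in F/\dd^{-1}$ have $\qq_\gamma=\qq$. So the pairs $(\gamma,\beta)$ with $\Nm(\qq_\gamma)\lambda(\beta)\le Y$ have total measure $O(Y^2(\log2Y)^gN^{-g})$. In particular, for fixed $s>2$,
\begin{equation}\label{prune}
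\int_{H(\alpha)>Y}H(\alpha)^{-s}\,d\alpha=o(N^{-g})\qquad(Y\to\infty).
\end{equation}

For $1\le\kappa\le P/2$ define
$$\KK(\alpha,\kappa)=\{x\in L:\|x\|\le\kappa\sqrt A\ \text{ and }\ \|\alpha x-y\|\le\kappa\sqrt A/N\text{ for some }y\in L^*\}.$$
Once $\alpha$ is lifted to $F_\infty$, the vector $y=y_\alpha(x)$ is unique. Put $V_\kappa=(\kappa/P)^{gn}V$. A ball of radius $2\kappa\sqrt A$ contains $O(V_\kappa)$ points of $L$.

\begin{lem}\label{weyl}
One has $\#\KK(\alpha,\kappa)\gg V_\kappa|\Theta(\alpha)|^2/V^2$. This does not require (\ref{minors}).
\end{lem}

\begin{proof}
Write the two variables in $|\Theta|^2$ as $x\pm mh/2$ with $h\in L$. Poisson summation in $x$ gives
$$|\Theta(\alpha)|^2\ll V\sum_{h\in L}\sum_{y\in L^*}\exp\Bigl(-\frac{\pi m^2\|h\|^2}N-\frac{\pi N}{4m^2}\|2m^2\alpha h-y\|^2\Bigr).$$
Putting $x=2m^2h$, we bound the double sum by a Gaussian sum over the lattice
$$\Lambda=\{(N^{-1/2}x,\ N^{1/2}(\alpha x-y)):x\in L,\ y\in L^*\}.$$
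For any lattice of rank $k$, a covering argument shows that the number $\nu(\rho)$ of its points of length at most $\rho$ satisfies $\nu(\rho')\ll(\rho'/\rho)^k\nu(\rho)$ for $\rho\le\rho'$. Applied to $\Lambda$, this gives $|\Theta(\alpha)|^2\ll V\nu(1/2)$.

Multiplication by $\alpha$ is self-adjoint, so the standard symplectic form is integral on $\Lambda$. The vectors of length at most $1/2$ therefore span an isotropic subspace, which has dimension at most $gn$. Hence $\#\KK(\alpha,\kappa)\ge\nu(\kappa/P)\gg(\kappa/P)^{gn}\nu(1/2)$.
\end{proof}

To $x\in\KK(\alpha,\kappa)$ we attach the $n$ pairs $(b,f)=(\langle x,e_j\rangle,\langle y_\alpha(x),e_j\rangle)\in\oo\times\dd^{-1}$. They satisfy
\begin{equation}\label{pairs}
|b|\ll\kappa A,\qquad|\alpha b-f|\ll\kappa A/N .
\end{equation}
Consequently any two such pairs satisfy
\begin{equation}\label{det}
|b_1f_2-b_2f_1|\ll\kappa^2/J .
\end{equation}

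\begin{lem}\label{degenerate}
Let $S\subset\KK(\alpha,\kappa)$. Suppose that $b_1f_2=b_2f_1$ for any two pairs attached to elements of $S$. Then $\#S\ll V_\kappa\min(\kappa^g,H(\alpha))^{-r}$.
\end{lem}

\begin{proof}
By (\ref{pairs}), $b=0$ implies $f=0$. So there is $\gamma\in F$ with $y_\alpha(x)=\gamma x$ for all $x\in S$. Put $\qq=\qq_\gamma$ and $\beta=\alpha-\gamma$. Then $S\subset L(\qq)$, and every $x\in S$ satisfies
$$(1+N|\beta_v|)\,q(x)_v^{1/2}\le2\kappa\sqrt A\qquad(v\in\infty_F).$$
Let $W$ be the $F$-span of $S$, and let $k$ be its codimension. These inequalities define a symmetric convex body in $W\otimes_{\mathbb Q}\mathbb R$ of volume $\ll(\kappa\sqrt A)^{g(n-k)}\lambda(\beta)^{-(n-k)}$. A bounded dilate of it contains the products of $S$ with an integral basis of $F$. These products lie in $L(\qq)\cap W$ and span $W\otimes_{\mathbb Q}\mathbb R$. Hence $\#S$ is at most a constant times the volume divided by $\covol(L(\qq)\cap W)$.

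Adjoining $gk$ short basis vectors of $L$ to $L\cap W$ shows that $\covol L\ll A^{gk/2}\covol(L\cap W)$. The module $L/(L(\qq)+L\cap W)$ is killed by $\qq$ and is locally generated by $k$ elements, so its order is at most $\Nm(\qq)^k$. By (\ref{index}), the index of $L(\qq)\cap W$ in $L\cap W$ is $\gg\Nm(\qq)^{\max(r-k,0)}$. Therefore
$$\#S\ll V_\kappa\,\kappa^{-gk}\bigl(\Nm(\qq)\lambda(\beta)\bigr)^{-\max(r-k,0)}\le V_\kappa\min(\kappa^g,H(\alpha))^{-r}.\qedhere$$
\end{proof}

\begin{prop}\label{large}
i) One has $|\Theta(\alpha)|\ll V(H(\alpha)^{-r/2}+J^{-gr/4})$.

ii) Suppose $c<3$. There is a constant $C_1$ such that, for all $K\ge1$, the set
$$\mathcal A(K)=\{\alpha\in F_\infty/\dd^{-1}:|\Theta(\alpha)|\ge V/K,\ H(\alpha)\ge C_1K^{4/r}\}$$
has measure $O(K^{24/r}(NJ^3)^{-g})$.
\end{prop}

\begin{proof}
i) Let $\kappa$ be a small constant times $\sqrt J$. The determinants in (\ref{det}) lie in $\dd^{-1}$, so they vanish. Apply Lemmas \ref{weyl} and \ref{degenerate} with $S=\KK(\alpha,\kappa)$.

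ii) Define $\kappa$ by $\kappa^g=C_1K^{4/r}$. We must bound the measure by $O((\kappa^6/NJ^3)^g)$, so we may assume $\kappa^6\le NJ^3$. Since $c<3$, this gives $\kappa=o(P)$.

Fix one $\alpha\in\mathcal A(K)$, and let $\alpha'\in\mathcal A(K)$ be arbitrary. By Lemma \ref{weyl}, both $\KK(\alpha,\kappa)$ and $\KK(\alpha',\kappa)$ have $\gg K^{-2}V_\kappa$ elements. The differences $x-x'$ between elements of these two sets take $O(V_\kappa)$ values. So some value has $\gg K^{-4}V_\kappa$ representations. Subtracting one representation from the others, we find that
$$S=\KK(\alpha,2\kappa)\cap\KK(\alpha',2\kappa)\quad\text{satisfies}\quad\#S\gg K^{-4}V_\kappa=C_1^r\kappa^{-gr}V_\kappa ,$$
with an implied constant independent of $C_1$. Since $H(\alpha)\ge\kappa^g$, the conclusion of Lemma \ref{degenerate} fails for $S$ and $\alpha$ if $C_1$ is large. Hence there are two pairs $(b_1,f_1)$ and $(b_2,f_2)$, attached to elements of $S$ by means of $\alpha$, with
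$$\mu=b_1f_2-b_2f_1\neq0 .$$
Let $(b_1,f_1')$ and $(b_2,f_2')$ be the corresponding pairs for $\alpha'$, and put $\mu'=b_1f_2'-b_2f_1'$. We have the identity
$$\mu\alpha'-\mu'\alpha+(f_1f_2'-f_2f_1')=(\alpha b_1-f_1)(\alpha'b_2-f_2')-(\alpha b_2-f_2)(\alpha'b_1-f_1').$$
By (\ref{pairs}), the point $\mu\alpha'$ lies within $O(\kappa^2/NJ)$ of $\mu'\alpha$ modulo $\dd^{-2}$.

Multiplication by $\mu$ is a surjection $F_\infty/\dd^{-1}\to F_\infty/\dd^{-2}$, and it preserves normalized Haar measure. So for given $\mu,\mu'$ the point $\alpha'$ is confined to a set of measure $O((\kappa^2/NJ)^g)$. By (\ref{det}) there are $O((\kappa^2/J)^{2g})$ choices of $\mu,\mu'\in\dd^{-1}$ with $\mu\ne0$. The product of these two bounds is the required one.
\end{proof}

For diagonal forms we can do better, in the manner of Cook's treatment of two diagonal equations \cite{Co}.

\begin{prop}\label{diag}
Suppose that $Q$ is diagonal, $n\ge8$ and $r\ge7$. Then $|\Theta|\ll VH^{-2n/(n-3)}$ outside a set on which the integral of $|\Theta|$ is $O(V(NJ)^{-g}(\log N)^{2g+2})$.
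\end{prop}

\begin{proof}
Let $Q_1,\dots,Q_n$ be the diagonal entries. Then $\Theta=\prod\Theta_i$ and $V=\prod V_i$, with $V_i\asymp(N^g/\Nm Q_i)^{1/2}\gg P^g$. Put
$$H_i(\alpha)=\min_{\gamma\in F}\Nm(\qq_{Q_i\gamma})\lambda(\alpha-\gamma),\qquad Y_i=\min(H_i,P^g),$$
and let $\gamma_i$ attain the first minimum.

Apply Lemma \ref{weyl} to $Q_ix^2$, with $\kappa=\rho P$ for a small constant $\rho$. For $x,x'\in\KK(\alpha,\kappa)$, the element $Q_i(xy_\alpha(x')-x'y_\alpha(x))$ of $\dd^{-1}$ has size at most $2\rho^2$, so it is zero. Thus $y_\alpha(x)=\gamma x$ with $\gamma$ independent of $x$. It follows that $x\in\qq_{Q_i\gamma}$, and that $x$ lies in a centered box of volume $O(V_i/\lambda(\alpha-\gamma))$. A fractional ideal $\mathfrak a$ has $O(Z/\Nm\mathfrak a)$ non-zero points in a centered box of volume $Z$. Hence $|\Theta_i|^2\ll V_i(1+V_i/H_i)$, and
$$|\Theta|\ll V(Y_1\cdots Y_n)^{-1/2}.$$

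We need two measure bounds, for $1\le Z,Z'\le N^g$. If $\qq_{Q_i\gamma}=\qq_i$, then $\gamma$ lies in $\mathfrak a_i=(Q_i\qq_i\dd)^{-1}$, which has $O(A^g\Nm\qq_i)$ classes modulo $\dd^{-1}$. Therefore
\begin{equation}\label{one}
\mathrm{meas}\{H_i\le Z\}\ll Z^2P^{-2g}(\log N)^g .
\end{equation}
The second bound is
\begin{equation}\label{two}
\mathrm{meas}\{H_i\le Z,\ H_j\le Z',\ \gamma_i\ne\gamma_j\}\ll Z^2Z'^2P^{-4g}(\log N)^{2g}.
\end{equation}
To prove it, fix $\qq_i$ and $\qq_j$, and fix dyadic sizes $\lambda_v$ and $\lambda'_v$ for $1+N|\alpha-\gamma_i|_v$ and $1+N|\alpha-\gamma_j|_v$. There are $O(ZZ'(\log N)^{2g})$ choices. The difference $\gamma_i-\gamma_j$ is a non-zero point of $\mathfrak a_i+\mathfrak a_j$ in a centered box of volume $O(N^{-g}\prod_v\max(\lambda_v,\lambda'_v))$. Each difference comes from $O(1/\Nm(\mathfrak a_i\cap\mathfrak a_j))$ pairs modulo simultaneous translation by $\dd^{-1}$. Each pair confines $\alpha$ to a set of measure $O(N^{-g}\prod_v\min(\lambda_v,\lambda'_v))$. So each choice contributes
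$$\ll N^{-2g}\Nm(Q_iQ_j\qq_i\qq_j)\prod_v\lambda_v\lambda'_v\ll P^{-4g}ZZ',$$
which proves (\ref{two}).

Now order the indices so that $Y_1\le\dots\le Y_n$. Suppose first that $Y_{n-3}<P^g$ and $\gamma_1=\dots=\gamma_{n-3}=\gamma$. We have $\prod_{i\le n}\Nm(\qq_{Q_i\gamma})=[L:L(\qq_\gamma)]\gg\Nm(\qq_\gamma)^7$, and each factor is at most $\Nm(\qq_\gamma)$. Hence $Y_1\cdots Y_{n-3}\gg H^4$. By the ordering, $Y_1\cdots Y_n\gg H^{4n/(n-3)}$, which gives the pointwise bound.

Divide the remaining $\alpha$ according to the ordering and to dyadic ranges $Z/2<Y_1\le Z$ and $Z'/2<Y_{n-3}\le Z'$. On each piece $|\Theta|\ll V(ZZ')^{-2}$, because $n\ge8$. Each piece has measure $O(Z^2Z'^2P^{-4g}(\log N)^{2g})$. This is trivial if $Z\ge P^g$, follows from (\ref{one}) if $Z<P^g\le Z'$, and follows from (\ref{two}) otherwise. Since $P^4=NJ$, the result follows.
\end{proof}

\begin{thm}\label{rep}
Let $F$ be totally real and let $n\ge r\ge5$. Let $Q$ be definite at all real places and satisfy (\ref{minors}). Suppose that $c>c(r)$, or that $c>2$ and $Q$ is diagonal with $n\ge8$ and $r\ge7$. There is $C=C(F,n,m,c)$ such that every local solution of level $m$ is realized if $\Nm(a)\ge C\Ht(Q)^c$.
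\end{thm}

\begin{proof}
Condition (\ref{minors}) persists when $r$ is decreased, and we may also decrease $c$. So under the first hypothesis we assume $r\le24$, and $c<3$ if $r>12$.

Multiplying the equation by an element of a fixed finite subset of $\oo$, and replacing $m$ by a fixed multiple, we make $q$ and $a$ totally positive. For units $\varepsilon_1,\varepsilon_2$ we may replace $(Q,a,x_v)$ by $(\varepsilon_1^2Q,\varepsilon_1^2\varepsilon_2^2a,\varepsilon_2x_v)$. By Dirichlet's unit theorem we can thus arrange that $a_v\asymp N=\Nm(a)^{1/g}$ at all real places and that $|Q_{ij}|\ll\Ht(Q)^{1/g}\ll A$. If $C$ is large, so is $N$. Choose $u\in L$ congruent to every $x_v$ modulo $m$. It suffices to show that $\int\Theta(\alpha)e(-\alpha a)\,d\alpha\neq0$. Put $Y=N^{1/100}$.

\emph{Step 1. The integral of $|\Theta|$ over $H>Y$ is $o(VN^{-g})$.} In the diagonal case this follows from Proposition \ref{diag} and (\ref{prune}). If $r\le12$ it follows from Proposition \ref{large} i) and (\ref{prune}), because $c>2r/(r-4)$ means that $J^{r/4}/N$ is a positive power of $N$.

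Let $12<r\le24$. We may ignore the $\alpha$ with $|\Theta(\alpha)|<VN^{-2g}$. For the others, let $K\ge1$ be the least power of $2$ with $|\Theta(\alpha)|\ge V/K$. Then $|\Theta(\alpha)|\ll V/K$. If $\alpha\notin\mathcal A(K)$, we get $|\Theta(\alpha)|\ll VH(\alpha)^{-r/4}$, and (\ref{prune}) applies. By Proposition \ref{large} ii), the remaining $\alpha$ contribute
$$\ll V\sum_KK^{-1}\min\bigl(1,K^{24/r}(NJ^3)^{-g}\bigr)\ll V(NJ^3)^{-gr/24}\log N .$$
This is $o(VN^{-g})$ because $c>3r/(2r-12)$.

\emph{Step 2. The range $H\le Y$.} Here $\alpha=\gamma+\beta$ with $\Nm(\qq_\gamma)\lambda(\beta)\le Y$. The element $\gamma$ is unique, since the difference of two candidates would have norm $\gg Y^{-2}$ and size at most $2Y/N$. Let $S(\gamma)$ be the mean of the periodic function $e(\gamma q(x))$ on $u+mL$.

Split $\Theta$ into classes modulo $m\Nm(\qq_\gamma)L$. This lattice has a fundamental cell of diameter $O(Y\sqrt A)$. The function $e(\beta q(x))\exp(-2\pi\|x\|^2/N)$ has gradient $O(YN^{-1/2}\exp(-\pi\|x\|^2/N))$. Comparing sums with integrals gives
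$$\Theta(\alpha)=(2m^2)^{-gn/2}\,V\,S(\gamma)\prod_{v\in\infty_F}(1-iN\beta_v)^{-n/2}+O(VY^2/P).$$
Since $P\ge N^{1/4}$, the error term integrates to $o(VN^{-g})$.

By differencing, $|S(\gamma)|^2$ is at most the proportion of $h\in L$ with $2m^2h\in L(\qq_\gamma)$. So (\ref{index}) gives $|S(\gamma)|\ll\Nm(\qq_\gamma)^{-5/2}$, with constant $1$ if $\qq_\gamma$ is prime to $m$. The count which proved (\ref{prune}) now allows us to complete the sum over $\gamma$ and the integral over $\beta$, with error $o(VN^{-g})$. The completed integral is
$$\prod_{v\in\infty_F}\frac{(2\pi)^{n/2}}{N\,\Gamma(n/2)}\Bigl(\frac{a_v}N\Bigr)^{n/2-1}e^{-2\pi a_v/N}\gg N^{-g}.$$

The completed sum $\sum_\gamma S(\gamma)e(-\gamma a)$ is the product of the local densities $\mathfrak S_v$ of $q=a$ on $u+mL_v$. For $v\nmid m$, the bound for $S(\gamma)$ gives $|\mathfrak S_v-1|\le\Nm(v)^{-3/2}$. For $v\mid m$, Hensel's lemma at $x_v$ gives $\mathfrak S_v\gg1$, because $\|Qx_v\|_v\ge|m|_v$. So the main term is $\gg VN^{-g}$, and the theorem follows.
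\end{proof}

\section{Strong approximation for the total space}

Let $X$ be the variety (\ref{eq}), and assume (\ref{int}). Let $\wX\to X$ be a proper birational morphism, with $\wX$ smooth and integral, which is an isomorphism over the smooth locus $X_{sm}$. Put $\Delta(t)=-p(t)\det Q(t)$. The open set $U=\{\Delta\ne0\}$ of $X$ is smooth, and we also regard it as an open set of $\wX$. Each $U(F_v)$ is dense in $\wX(F_v)$.

\begin{lem}\label{brauer}
The cokernel of $\Br F\to\Br\wX$ is finite. It is trivial if $n\ge4$.
\end{lem}

\begin{proof}
The Brauer group of the generic fiber, modulo $\Br F(t)$, has order at most $2$, and is trivial for $n\ge4$ (see \cite[\S5]{CTX}). The fibers are geometrically integral. So a class in $\Br F(t)$ which becomes unramified on $X_{sm}$ has no residue on the affine line, and comes from $\Br F$.
\end{proof}

\begin{lem}\label{exc}
Suppose that $n=3$, that $\Delta\in b\,F(t)^{\times2}$ with $b\in F^\times$, and that $U(F_v)\neq\emptyset$ for all $v$.

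i) The generic fiber has a rational point $s(t)$. Let $\ell(t,x)=0$ be its tangent plane at $s(t)$, with coprime coefficients in $F[t]$. Then the quaternion class $\xi=(\ell,b)$ lies in $\Br X_{sm}$.

ii) Let $v$ be a real place. Either $\xi$ takes both values on all but finitely many fibers of $U(F_v)$, or it is constant over each interval containing no root of $\Delta$. In the second case, if $\xi\in\Br\wX$, it is constant on $U(F_v)$.
\end{lem}

\begin{proof}
i) The form $\varphi=q_t\perp\langle-p\rangle$ has determinant $\Delta$. By (\ref{int}), at each closed point of the line it has a diagonalization with three unit entries. The fourth entry then has even valuation. By Milnor's exact sequence \cite[IX.3.1]{La}, $\varphi$ is isometric over $F(t)$ to a constant form $\varphi_0$. Specializing $t$ shows that $\varphi_0$ is isotropic over every $F_v$, and hence over $F$. So the generic fiber is rational, and $s$ exists.

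On the generic fiber, $\ell=0$ is a pair of lines, conjugate over $F(t)(\sqrt b)$ unless $b$ is a square. No fiber is contained in $\ell=0$. Hence $\xi$ has no residue on $X_{sm}$.

ii) We may assume $b<0$ at $v$. By (\ref{int}), $p$ and $\det Q$ are coprime, so $p$ is a constant times a square. Since $\varphi\cong\varphi_0$, the signature of $q_t$ is the same for all real $t$ with $\Delta(t)\ne0$. If it is indefinite, the real spinor norm is surjective, and the computation in Lemma \ref{tangent} gives the first alternative.

If it is definite, the fibers of $U(F_v)$ are non-empty ellipsoids. The part of $U(F_v)$ over an interval without roots is then connected. It remains to join adjacent parts inside $\wX(F_v)$. At a root of $\det Q$, we have $p\ne0$, and $q_t$ is non-zero and semidefinite with the sign of $p$. So the fiber has a real point at which the fibration is smooth. At a root of $p$, the form $q_t$ is definite. So $s$ has no pole there, and it lifts to a local section of $\wX$ by properness.
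\end{proof}

Suppose now that $t$ is unbounded on $\wX(F_{v_0})$ for some $v_0\in\infty_F$. Call $t\in F_{v_0}$ \emph{far} if $|t|_{v_0}$ is large and, when $v_0$ is real, $t>0$. After replacing $t$ by $-t$ if necessary, every far fiber has an $F_{v_0}$-point.

Call a finite set $T\subset\Omega_F$ \emph{sufficient} if it contains the archimedean and dyadic places, if $Q$ and $p$ have coefficients in $\oo_T$, and if for all $v\notin T$ and $t\in\oo_v$ both (\ref{int}) and $\rank Q(t)\ge r$ hold modulo $v$. By the Nullstellensatz, every large $T$ is sufficient.

\begin{lem}\label{fibers}
Let $T$ be sufficient. For $v\in T\setminus\{v_0\}$ fix $P_v=(t_v,x_v)\in U(F_v)$ and a sufficiently small neighborhood of it. There are $T$-units $b_1,b_2\in\oo$, an even integer $m$, and a sequence of far $t_0\in\oo_T$ with $\tau=|t_0|_{v_0}\to\infty$, with the following properties.

i) For each $t_0$ there are points $(t_0,x'_v)\in U(F_v)$, $v\in\Omega_F$, which lie in the given neighborhoods for $v\in T\setminus\{v_0\}$, and satisfy $x'_v\in\oo_v^n$ and $\|Q(t_0)x'_v\|_v=1$ for $v\notin T$.

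ii) For any such points, $(b_2x'_v)$ is a local solution of level $m$ for $Q_0=b_1Q(t_0)$ and $a=b_1b_2^2p(t_0)$. The matrix $Q_0$ satisfies (\ref{minors}).

iii) $\Nm(a)\asymp\tau^d$ and $\Ht(Q_0)\ll\tau^M$, with constants independent of $t_0$.
\end{lem}

\begin{proof}
Strong approximation for $F$ off $v_0$ gives $t_1\in\oo_T$ close to every $t_v$. It also gives infinitely many $t_2\in\oo_T$ close to $0$ at the same places, and these tend to infinity at $v_0$. Take $t_0=t_1\pm t_2$, with the sign which makes it far.

For $v\in T\setminus\{v_0\}$, a scalar multiple of $x_v$ serves as $x'_v$. For $v\notin T$, the reduction of the fiber is a quadric of rank at least $3$. It has a smooth affine point, and Hensel's lemma applies. This proves i).

At the places of $T\setminus\{v_0\}$, all the data stay in fixed compact sets on which $\Delta(t)$ and $Q(t)x$ do not vanish. This gives ii) for sufficiently divisible $b_1,b_2,m$. The product formula gives iii).
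\end{proof}

We may replace $m$ by any fixed multiple. So if the local solution in ii) is realized, then $U$ has a point with coordinates in $\oo_T$ which is as close as we wish to $(t_0,x'_v)$ at the finite places of $T$.

\begin{thm}\label{main}
Let $F$ be a number field, let $n\ge3$, and assume (\ref{int}). Let $c_0$ be the absolute constant of Proposition \ref{ternary}, and let $c(r)$ be given by (\ref{cr}). Suppose that one of the following holds:

a) $d>c_0M$;

b) $r\ge5$ and $d>c(r)M$; for $r\ge24$ this reads $d>2M$;

c) $Q$ is diagonal, $n\ge8$, $r\ge7$ and $d>2M$.

\noindent If $t$ is unbounded on $\wX(F_{v_0})$ for some $v_0\in\infty_F$, then $\wX$ satisfies strong approximation with Brauer--Manin obstruction off $\infty_F$. For $n\ge4$ it then satisfies strong approximation off $\infty_F$. Conversely, if $\wX(\A)^{\Br}\ne\emptyset$, the unboundedness of $t$ is necessary.
\end{thm}

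\begin{proof}
We begin with the converse. By Lemma \ref{brauer}, the Brauer--Manin set is open. If the approximation property holds, the rational points are dense in a non-empty compact open set of finite adelic points. Their $t$-coordinates take infinitely many values and have bounded denominators. So they are unbounded at some archimedean place.

Now let $v_0$ be given, and let $(P_v)\in\wX(\A)^{\Br}$. Take $T$ sufficient and so large that $\wX\to X$ extends to a proper morphism $\widetilde{\mathbf X}\to\mathbf X$ over $\oo_T$, where $\mathbf X$ is defined by (\ref{eq}), and that $P_v\in\widetilde{\mathbf X}(\oo_v)$ for $v\notin T$. By properness, for $v\notin T$ a point of $U(F_v)$ with integral coordinates lies in $\widetilde{\mathbf X}(\oo_v)$. We may assume that $P_v=(t_v,x_v)\in U(F_v)$ for $v\in T$.

It suffices to find a point of $U$ with coordinates in $\oo_T$ which is close to $P_v$ for all finite $v\in T$. In doing so we may adjoin new places to $T$ and prescribe any integral points at them. Note that the archimedean signatures of $q_{t_0}$ in Lemma \ref{fibers} depend only on the $t_v$ for $v\in\infty_F\setminus\{v_0\}$.

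\emph{Case 1: $n\ge4$, and either $q_{t_0}$ is isotropic at an archimedean place, or b) or c) holds.} If $q_{t_0}$ is isotropic at such a place, the fiber satisfies strong approximation off $\infty_F$ by Kneser's theorem (see \cite{CTX}). Otherwise $F$ is totally real and $q_{t_0}$ is definite at all real places. Choose $c>c(r)$ in case b), or $c>2$ in case c), with $d>cM$. For large $\tau$, Lemma \ref{fibers} iii) and Theorem \ref{rep} show that the local solution is realized.

\emph{Case 2: $n=3$, and $\Delta$ has a root of odd multiplicity.} Choose $v_1\notin T$ such that $\oo_{v_1}$ contains such a root. Near it there is $t_{v_1}\in\oo_{v_1}$ with $\ord_{v_1}\Delta(t_{v_1})$ odd. Adjoin $v_1$ to $T$, with an integral point over $t_{v_1}$. From here on we use only a) and the following property.

\smallskip
$(*)$ At some finite non-dyadic $v_1\in T$, the point $P_{v_1}$ is integral and we ask only for integrality. The matrix $Q(t_{v_1})$ is integral, of rank at least $2$ modulo $v_1$, and $\ord_{v_1}\Delta(t_{v_1})$ is odd.
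\smallskip

Apply Lemma \ref{fibers}. The form $q_{t_0}$ represents every unit on $\oo_{v_1}^3$. A product of two reflections therefore gives a rotation $\rho$ of this lattice whose spinor norm is a non-square unit. Then $(\theta(\rho),\Delta(t_0))_{v_1}=-1$. Replacing $x'_{v_1}$ by $\rho x'_{v_1}$ preserves integrality and the level, and it changes the sign of the local solution. So we may assume that the sign is $1$. For large $\tau$, the local solution is realized by a) and Proposition \ref{ternary}.

\emph{Case 3: $n=3$, and $\Delta\in b\,F(t)^{\times2}$ with $b\in F^\times$.} Let $s,\ell,\xi$ be as in Lemma \ref{exc}. Enlarge $T$ so that $b$ is a $T$-unit, the coefficients of $\ell$ generate the unit ideal of $\oo_T[t]$, and the residue fields outside $T$ are large. For $v\notin T$, the reduction of a fiber then has $\gg\Nm(v)^2$ smooth points, of which $O(\Nm(v))$ lie on $\ell=0$. So in Lemma \ref{fibers} we can take $\ell(t_0,x'_v)$ to be a unit for all $v\notin T$.

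We claim that we can arrange $\sum_{v\in T}\mathrm{inv}_v\,\xi(t_0,x'_v)=0$. Suppose first that $\xi\in\Br\wX$. For $T$ large, the Brauer--Manin condition gives $\sum_{v\in T}\mathrm{inv}_v\,\xi(P_v)=0$. By Lemma \ref{exc} ii), the value $\xi(P_{v_0})$ is attained on every far fiber; this is trivial if $v_0$ is complex. The claim follows by continuity at the other places.

Suppose next that $\xi\notin\Br\wX$. Lemma \ref{exc} ii) still gives one value which is attained on every far fiber. By Harari's theorem (\cite[Th\'eor\`eme 2.1.1]{Ha}, \cite[Theorem 13.4.1]{CTS}), there are infinitely many $v$ such that $\xi$ is non-zero at some point of $U(F_v)\cap\widetilde{\mathbf X}(\oo_v)$. Adjoining one such place and point to $T$, if necessary, proves the claim.

After a small displacement at the places of $T$, no $\ell(t_0,x'_v)$ vanishes. By Lemma \ref{tangent}, the local solution has sign $1$ relative to $b_2s(t_0)$. Proposition \ref{ternary} applies as before.

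\emph{Case 4: $n\ge4$, a) holds, and $q_{t_0}$ is definite at all archimedean places.} We reduce to $(*)$. For an $n\times3$ matrix $W$ put $Q_W=W^\top QW$.

If $\det Q(t)\neq0$, the locus $\rank Q_W(t)\le1$ has codimension at least $2$ in the affine space of matrices $W$. Indeed, the three principal $2\times2$ minors are non-zero polynomials, each omitting a different column of $W$, so they have no common factor. As $t$ varies, these loci lie in a proper closed subset. At each of the finitely many roots of $\Delta$, a general $W$ has $\rank Q_W(t)=\min(3,\rank Q(t))$. Hence $(Q_W,p)$ satisfies (\ref{int}) for $W$ in a dense open set.

Choose $t_*\in\oo$ with $\Delta(t_*)\ne0$, enlarge $T$ so that $\Delta(t_*)$ is a $T$-unit, and fix $v_1\notin T$. The lattice $(\oo_{v_1}^n,q_{t_*})$ is the orthogonal sum of a hyperbolic plane and a unimodular lattice of rank at least $2$. So it has a ternary sublattice which is the orthogonal sum of a unimodular plane and a line whose norm has valuation $1$.

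The complement of a closed subset of codimension at least $2$ in affine space satisfies strong approximation off $\infty_F$ (\cite[Proposition 3.6]{CX}, \cite[Lemma 2.1]{We}). We apply this to the locus $\rank Q_W(t_*)\le1$. We obtain a matrix $W$ over $\oo_T$ such that:
\begin{itemize}
\item $(Q_W,p)$ satisfies (\ref{int});
\item $Q_W(t_*)$ has rank at least $2$ modulo every $v\notin T$, and $\ord_{v_1}\det Q_W(t_*)=1$;
\item for finite $v\in T$, the first column of $W$ is close to $x_v$ and $\det Q_W(t_v)\neq0$.
\end{itemize}

Consider the ternary equation $y^\top Q_W(t)y=p(t)$. It satisfies a). By definiteness, its far fibers and its fibers over the $t_v$, $v\in\infty_F\setminus\{v_0\}$, have real points. Let $T'\supset T\cup\{v_1\}$ be sufficient for it. At finite $v\in T$ take the point $(t_v,(y_1,0,0))$ with $y_1$ close to $1$. At $v\in T'\setminus T$ take an integral point over $t_*$. Such a point exists because $p(t_*)$ is a unit and $Q_W(t_*)$ has rank at least $2$ modulo $v$.

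Now $(*)$ holds, so the argument of Case 2 gives a rational point $(t_0,y)$. It is integral outside $T$ and close to the chosen points at the finite places of $T$. Then $(t_0,Wy)$ is the required point of $U$.

The assertion for $n\ge4$ follows from Lemma \ref{brauer}.
\end{proof}

The bound $d>2M$ cannot be lowered, however many variables there are.

\begin{prop}\label{sharp}
Let $F=\mathbb Q$, $n\ge4$, $M\ge1$ and $0\le d\le2M$. Let $p\in\mathbb Z[t]$ be monic of degree $d$, with $p\prod_{i=1}^n(t^M+i)$ separable. The variety
$$X:\quad\sum_{i=1}^n(t^M+i)x_i^2=p(t)$$
is smooth, has $r=n-1$, and has $X(\A)^{\Br}=X(\A)\ne\emptyset$. The function $t$ is unbounded on $X(\mathbb R)$. However, $X$ does not satisfy strong approximation with Brauer--Manin obstruction off $\infty$.
\end{prop}

\begin{proof}
Smoothness follows from separability. A non-degenerate form in at least four variables represents every non-zero element of a $p$-adic field. So the fiber over a large positive integer has adelic points. By Lemma \ref{brauer} there is no Brauer--Manin condition.

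Write $p=t^Mp_1+p_0$ with $\deg p_0<M$. The regular function
$$h=\sum_{i=1}^nx_i^2-p_1(t)=t^{-M}\Bigl(p_0(t)-\sum_{i=1}^nix_i^2\Bigr)$$
is not constant on $X$, since $q_t$ is not proportional to $\sum x_i^2$. At a real point with $|t|$ large, the equation gives $\sum x_i^2\ll|t|^{d-M}\le|t|^M$. So $h$ is bounded at such points. The rational points with a given common denominator therefore lie on finitely many level sets of $t$ and of $h$. They cannot be dense in a non-empty compact open set of finite adelic points.
\end{proof}

\begin{rem}
Let $Q$ be constant and $p$ non-constant. Then (\ref{int}) and a) hold. At an archimedean place $v$, the map $t:\wX(F_v)\to F_v$ has dense image if $q$ is isotropic, and is proper otherwise. So $t$ is unbounded exactly when $\wX(F_v)$ is not compact, and Theorem \ref{main} gives the main theorem of \cite{Xu}.

For the equation $\sum a_i(t)x_i^2=p(t)$ over $\mathbb Z$ considered in \cite{CTH}, suppose that $p\prod a_i$ is separable, that all leading coefficients are positive, and that $n\ge8$. Part c) shows that the integer solutions are dense in the product of the sets of $\mathbb Z_\ell$-solutions whenever $\deg p>2\max_i\deg a_i$. Proposition \ref{sharp} shows that this can fail for every smaller degree.
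\end{rem}

\begin{rem}
We have not computed $c_0$. Outside case c), we do not know whether $d>2M$ suffices when $r\le23$. For $d=2M+1$, the equation of Proposition \ref{sharp} asks for simultaneous representations by $\sum x_i^2$ and $\sum ix_i^2$. With fewer than eight variables, this lies beyond the square-root barrier of the circle method for two quadratic forms (see \cite{Co,KY}).
\end{rem}

\end{document}
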